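# Entanglement Wedge Cross-Section after a Thermal Quench at Finite Gauss-Bonnet Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat analytically the entanglement wedge cross-section (EWCS) of two identical strips in the thin-shell Gauss-Bonnet (GB) Vaidya spacetime, for every boundary dimension $d\ge4$ and without expanding in the coupling $\alpha$. The refraction of extremal surfaces at the shell is solved in closed form. For $\alpha_-\le\alpha<1/4$, where $\alpha_-=-(d-2)^2/[4d(3d-4)]$, we prove that the EWCS of wide strips grows linearly, and we determine its slope and duration. In five bulk dimensions the slope has a strict minimum at $\alpha=0$. The monotonic dependence on $\alpha$ found numerically for narrow strips therefore fails for wide ones. The critical separation reverses its ordering in $\alpha$ at a time that we obtain explicitly. For $-5/16<\alpha<\alpha_-$, a wide strip has no symmetric extremal surface during an interval of time proportional to its width.

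## I. Introduction

Gauge/gravity duality turns questions about entanglement in strongly coupled field theories into questions about extremal surfaces. The holographic entanglement entropy (HEE) of a region is the area of such a surface [1,2], and the holographic mutual information (HMI) of two regions is a combination of these areas. A further probe of mixed states is the EWCS. It has been proposed as the dual of the entanglement of purification [3] and of half the reflected entropy [4].

A global quench is modeled by the collapse of a null shell. In Einstein gravity the HEE of a large region then grows linearly, because the surface lingers at a critical radius behind the horizon [5,6]. This mechanism underlies the membrane description of entanglement dynamics [7]. The EWCS in Vaidya geometries was studied in [8,9], and its membrane description was developed in [10].

GB gravity is the simplest setting for higher-curvature corrections to this picture. Corrections to the entanglement velocity were computed in [6,11], and small regions were treated perturbatively in [12]. For negative coupling, the numerical study [13] found a second family of surfaces approaching the singularity. Hu, Li, Miao and Zeng [14] analyzed surfaces passing through the horizon of the eternal GB black brane. They found three types of evolution, separated by critical couplings, and deduced a constraint on $\alpha$ stronger than causality. Their problem has the same radial potential as our surfaces with zero transverse momentum, so we do not claim the value $\alpha_-$ or the entanglement velocity as new.

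The closest work is that of Li, Zhang and Kuang [15], who computed the EWCS of two strips numerically in five-dimensional GB-Vaidya spacetime. For total width $2.02$ in horizon units and $|\alpha|\le0.05$, they found that the EWCS increases with $\alpha$ throughout the evolution. They also found that the critical separation first decreases and later increases with $\alpha$. Their cross-section was approximated by a constant-time curve on each side of the shell.

Here we solve the collapse problem at finite $\alpha$. The shell fixes the energy of a surface through a nonlinear refraction law, and a strip of finite width carries transverse momentum. Neither feature occurs for half-spaces in the eternal brane. By controlling all symmetric regular extremal surfaces, we obtain:

- the exact refraction law, which shows that the constant-time curve is not extremal;
- a proof of the large-width limit of the HEE, HMI and EWCS for all $\alpha_-\le\alpha<1/4$, in the form that membrane theory [7,10,11] suggests;
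- a disproof of monotonicity in $\alpha$, and an analytic form of the reversal of the critical separation;
- a nonexistence theorem for strips of finite width when $\alpha<\alpha_-$.

Section II reviews the entropy functional, and Section III sets up the EWCS and solves the refraction problem. Sections IV and V treat the HEE and the EWCS of wide strips. Section VI concludes. Technical estimates are proved in two appendices.

## II. HEE in Einstein-Gauss-Bonnet theory

We take $d\ge4$, put $n=d-1$, and consider

$$I=\frac1{16\pi G_N}\int d^{d+1}x\sqrt{-g}\left[R+d(d-1)+\frac{\alpha\,\mathcal L_{GB}}{(d-2)(d-3)}\right].\tag1$$

The Vaidya solution is

$$ds^2=\frac1{z^2}\left[-f\,dv^2-2\,dv\,dz+\frac{d\mathbf x^2}{L^2}\right],\qquad h(f)\equiv1-f+\alpha f^2=m(v)z^d,\tag2$$

on the branch $\chi\equiv1-2\alpha f>0$. Here $L^2=(1+\sigma)/2$ with $\sigma=\sqrt{1-4\alpha}$, and the vacuum has $f=f_0=L^{-2}$.

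The mass $m(v)$ rises from $0$ to $1$ in a layer at $v=0$ whose thickness is sent to zero. The final horizon is at $z=1$, with a temperature independent of $\alpha$. For $\alpha<0$ there is a singularity at $z_s^d=1-1/(4\alpha)$. We assume $-5/16<\alpha<1/4$, so that $1+4\alpha f_0>0$. For $d=4$ this range contains the causality window $[-7/36,\,9/100]$.

Consider surfaces invariant along the $d-2$ long directions, which have volume $H^{d-2}$. With $\xi=x_1/L$, the Jacobson-Myers entropy [16,17], including its boundary term, reduces to [13,15]

$$\mathcal S\equiv\frac{4G_NS}{H^{d-2}}=L^{2-d}\mathcal A,\qquad \mathcal A=\int\frac{du}{z^n}\left(\sqrt Q+\frac{2\alpha\dot z^2}{\sqrt Q}\right),\qquad Q=\dot\xi^2-f\dot v^2-2\dot v\dot z.\tag3$$

In these units the thermal entropy density is $s_{th}=L^{-n}$.

We choose $Q=1$, let $u$ increase away from the boundary, and write $y=\dot z$, $q=-\dot v$, $\eta=|\dot\xi|$. Then

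$$\eta^2+2qy-fq^2=1.\tag4$$

With $\mu=1-2\alpha y^2$ and $\varepsilon=y-fq$, the momenta are

$$J=|p_\xi|=\frac{\mu\eta}{z^n},\qquad E=-p_v=\frac{\mu\varepsilon}{z^n},\qquad \Pi=z^np_z=\mu q+4\alpha y.\tag5$$

The equations of motion are

$$\dot J=0,\qquad \dot E=\frac{\mu q^2}{2z^n}\,\partial_vf,\qquad \dot\Pi=-\mu\left[\frac nz(1-qy)+\frac{q^2}2\,\partial_zf\right].\tag6$$

Homogeneity of the Lagrangian gives

$$\mathcal A=\int\left(Eq+J\eta+\frac{\Pi y}{z^n}\right)du.\tag7$$

Eliminating $q$ and $\eta$ from (4) and (5) gives the radial equation

$$(y^2-f)\mu^2+f=z^{2n}\left(E^2-U_J\right),\qquad U_J=-f\left(z^{-2n}-J^2\right).\tag8$$

Its left side vanishes at $y=0$, and its derivative with respect to $y^2$ is $\mu D$, where

$$D=1+4\alpha f-6\alpha y^2.\tag9$$

We call a surface *regular* if it avoids the singularity and has $D>0$. For $\alpha\le0$ the condition $D>0$ is automatic. For $\alpha>0$ it selects the branch that meets the boundary orthogonally and has an Einstein limit. Since $3\mu=D+2\chi$, regular surfaces have $\mu>0$. Only regular surfaces are considered below.

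In the black brane region put $g=-f$, and let a prime denote $d/dz$. Then

$$U_J'=g'\,(K-J^2),\qquad K=\frac{c}{z^{2n}(c+g)},\qquad c=\frac{zg'}{2n}-g=\frac{d-(d-2)g-(3d-4)\alpha g^2}{2n(1+2\alpha g)}.\tag{10}$$

The function $c$ is the squared membrane velocity of [7], measured in the coordinate $\xi$. It has a zero exactly when

$$\alpha\ge\alpha_-=-\frac{(d-2)^2}{4d(3d-4)}.\tag{11}$$

Note that $-1/12<\alpha_-\le-1/32$, with equality for $d=4$. The first zero is at

$$g_m=\frac{2d}{d-2+\sqrt{(d-2)^2+4d(3d-4)\alpha}},\qquad z_m^d=1+g_m+\alpha g_m^2.\tag{12}$$

We define

$$E_m=\frac{\sqrt{g_m}}{z_m^n},\qquad v_E=LE_m,\qquad v_B=L\sqrt{\frac d{2n}},\qquad\gamma=s_{th}v_E.\tag{13}$$

Here $v_E$ and $v_B$ are the entanglement and butterfly velocities.

For $\alpha\ge\alpha_-$, the function $c$ decreases on $[0,g_m]$. This is evident for $\alpha\ge0$. For $\alpha<0$ it follows from convexity, since $c$ is a linear function of $g$ plus a positive multiple of $1/\chi$. Hence $K$ decreases from $1$ to $0$ on $[1,z_m]$, while $K>1$ for $z<1$.

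For $0\le J\le1$, the potential $U_J$ therefore increases up to the point $z_*(J)\in[1,z_m]$ where $K=J^2$. The critical energy $E_c(J)=\sqrt{U_J(z_*)}$ satisfies $dE_c/dJ=-\sqrt{c(z_*)}$, so it is concave. Since $E_c(0)=E_m$ and $E_c(1)=0$,

$$E_c(J)\ge(1-J)E_m,\qquad v_E\le v_B.\tag{14}$$

This is the convexity argument of [7], applied at finite $\alpha$.

## III. Setup of the entanglement wedge cross-section and refraction at the shell

Let $\mathcal S(W,t)$ be the least value of (3) among regular extremal surfaces that are anchored on a strip of width $W$ at time $t$ and share its symmetries. For two strips of width $\ell$ and separation $s$, the HMI is

$$I(A,B)=\max\{0,\ 2\mathcal S(\ell,t)-\mathcal S(s,t)-\mathcal S(2\ell+s,t)\}.\tag{15}$$

When $I>0$, we follow [15] and define $E_W$ as the value of (3) on the extremal curve in the mirror plane joining two points. These are the tip $(v_b,z_b)$ of the inner surface and the tip $(v_u,z_u)$ of the outer surface. If there are several such curves we take the smallest value. When $I=0$ we set $E_W=0$.

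At the tip $z_t$ of a strip surface we have $y=q=E=0$ and $J=z_t^{-n}$. At any point with $q=0$, equations (5) and (6) give $\dot q=-n\mu/(zD)<0$. Every critical point of $v$ is thus a strict minimum, so $q>0$ on each half of the surface. There are two cases.

If the tip has $v\ge0$, then $E=0$ everywhere. The surface is static and has $z_t<1$.

Otherwise each half crosses the shell once, at a radius $z_c$. In the vacuum, $y=f_0q$ and $\eta^2+f_0q^2=1$, so the Poincaré time $\tau=v+z/f_0$ equals the constant $z_c/f_0$. By scale invariance, the complete vacuum profile has half-width $\omega z_t$ in $\xi$, for some constant $\omega(\alpha)>0$.

### A. The refraction law

The right side of the equation for $\Pi$ stays bounded as the shell becomes thin. Hence $z$, $J$ and $\Pi$ are continuous across it, while $f$ runs from $f_0$ down to $f(z_c)$. Equations (4) and (5) then give the refraction curve in rational form:

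$$q=\frac{\Pi-4\alpha y}{\mu},\qquad\eta=\frac{Jz_c^n}{\mu},\qquad f=\frac{\eta^2+2qy-1}{q^2}.\tag{16}$$

Differentiating along this curve,

$$\frac{dy}{df}=\frac{\mu q}{2D},\qquad\frac{dq}{df}=-\frac{2\alpha q(1-qy)}D,\qquad\frac{d(\mu\varepsilon)}{df}=-\frac{\mu q}2.\tag{17}$$

So $q$ keeps its sign, $y$ decreases across the shell, and the energy jumps from its vacuum value $E_-$ to

$$E=E_-+\frac1{2z_c^n}\int_{f(z_c)}^{f_0}\mu q\,df>E_-.\tag{18}$$

The constant-time curve $dz/dv=-f$ used in [15] has $E=0$ on both sides. By (18) it is not extremal, even in the thin-shell limit. It also cannot cross the horizon, so its area stays bounded in time.

### B. The exact cross-section of semi-infinite strips

For $\ell=\infty$ the cross-section runs to the Poincaré horizon, with $J=E_-=0$ and $\Pi=P\equiv(1+2\alpha f_0)/\sqrt{f_0}$. Equation (16) becomes

$$f(z_c)=\frac{(1-2\alpha y^2)(2Py-1-6\alpha y^2)}{(P-4\alpha y)^2}.\tag{19}$$

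The injected energy is monotonic in $z_c$ at every coupling. To see this, put $k=q^{-2}$, so that $\varepsilon=q(k-f)/2>0$, and define $N=h(f)-\chi(k-f)$. From (17),

$$\frac{dk}{df}=\frac{2\alpha(k-f)}D,\qquad\frac{dN}{df}=-\frac{12\alpha^2(k-f)\,\varepsilon^2}{D}\le0.\tag{20}$$

Since $N(f_0)=0$, we have $N\ge0$ for $f\le f_0$. Therefore

$$\frac{d\ln E}{d\ln z_c}=\frac{d\cdot h}{\chi\,(k-f)}-n\ge1.\tag{21}$$

Appendix B uses this to establish the following for $\alpha_-\le\alpha<1/4$. There is a radius $z_c^*\in(1,z_m)$ such that every $z_c<z_c^*$ gives a regular curve reaching the boundary. As $z_c\uparrow z_c^*$, the energy increases to $E_m$ and the elapsed time diverges.

Once the inner surface is static, this family gives the cross-section by quadratures:

$$t-\int_0^{z_b}\frac{dz}f=\int\frac{|dz|}{|y|(y+\varepsilon)},\qquad L^{d-2}E_W=\int\frac{1+2\alpha y^2}{z^n}\frac{|dz|}{|y|}+\frac{P}{(n-1)z_c^{\,n-1}}.\tag{22}$$

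The two unmarked integrals run along the curve from $z_b$ to $z_c$, through its turning point if it has one. The function $y(z)$ is fixed by (8). Varying the endpoint $v_b$ gives, along this family,

$$0<\frac{dE_W}{dt}=L^{2-d}E(z_c)<\gamma.\tag{23}$$

## IV. HEE of wide strips in the Vaidya Gauss-Bonnet black brane

From now on, all boundary lengths and times are fixed positive multiples of a scale $\lambda\to\infty$. The letter $C$ denotes constants depending only on $d$ and $\alpha$. Appendix A shows that any symmetric surface in this limit satisfies

$$\mathcal A=\mathcal A_{div}+2Et+\frac{JW}L+O(1),\tag{24}$$

where $\mathcal A_{div}$ is the usual divergence, independent of $W$ and $t$.

**Result 1.** *Let $\alpha_-\le\alpha<1/4$. Then*

$$\mathcal S(W,t)=\mathcal S_{div}+s_{th}\min(W,\,2v_Et)+o(\lambda).\tag{25}$$

*If $W>2v_Et$, the minimal surface crosses the shell, and its tip has $z_t=W/(2L\omega)+o(\lambda)$ and $\tau=O(1)$. If $W<2v_Et$, it is static, and its tip has $z_t\to1$ and $v=t-W/(2v_B)+o(\lambda)$.*

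*Proof.* Take a sequence of shell-crossing surfaces, and pass to a subsequence on which $J\to J_\infty$. Since $t\to\infty$, property (A1) excludes $J_\infty>1$.

If the largest radius $z_{max}$ stayed a fixed distance below $z_*(J_\infty)$, then $U_J'$ would be bounded below by a positive constant. Properties (A3) and (A4) would then bound $t$. Hence $E\ge E_c(J_\infty)-o(1)$, and (14) and (24) give

$$\mathcal A-\mathcal A_{div}\ge J_\infty\,\frac WL+(1-J_\infty)\,2E_mt-o(\lambda).\tag{26}$$

Static surfaces have $J\to1$ and area $\mathcal A_{div}+W/L+o(\lambda)$. This proves the lower bound in (25).

For the upper bound, Appendix B constructs shell-crossing surfaces with $J\to0$ and $E\le E_m$ for every ratio $W/t$. It also shows that a static surface extends over $W/(2v_B)+o(\lambda)$ in $v$. Since $v_E\le v_B$, a static surface fits in the region $v>0$ whenever $W<2v_Et$. This proves (25).

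If $W>2v_Et$, then (26) forces $J_\infty=0$ for the minimal surface. By (A4), $W/2L=\omega z_t+O(1)+O(Jt)$, which gives $z_t$. By (A2), $\tau=z_c/f_0$ is bounded.

If $W<2v_Et$, then (26) forces $J_\infty=1$. A shell-crossing surface with $J\to1$ has $W=2v_Bt+o(\lambda)$ by (B3), contradicting $W<2v_Et$. The minimal surface is therefore static. ∎

The proof does not assume uniqueness. In particular, it covers any additional families that pass close to the singularity.

Below $\alpha_-$ the potential $U_0$ has no maximum. This alone says nothing about finite strips, because $U_J$ still has a maximum for suitable $J>0$. The next result shows that such momenta cannot support a wide strip.

**Result 2.** *Let $-5/16<\alpha<\alpha_-$. There are constants $T$ and $C$ such that no regular symmetric extremal surface is anchored on a strip of width $W$ at any time $T\le t\le W/C$.*

*Proof.* Now $c>0$ on $[1,z_s)$, and $K\to z_s^{-2n}$ at the singularity. Thus $K\ge J_*^2$ on $(0,z_s)$ for some $J_*\in(0,1]$.

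A surface with $J\le J_*/2$ crosses the shell and has $U_J'\ge1/C$ on $[1/2,z_s)$. By (A3) and (A4), it has $t<T$ for some fixed $T$.

Any surface with $t\ge T$ therefore has bounded $z_t=J^{-1/n}$, so its vacuum part has bounded width. By (A4), its black brane part has width at most $C(1+t)$. Enlarging $C$ gives $W<Ct$. ∎

The outer surface of two wide strips is thus absent for a long interval of time, and the prescription of Section III defines neither the HMI nor the EWCS there. For $d=4$ this applies to $-7/36\le\alpha<-1/32$, inside the causality window. It includes the value $\alpha=-0.05$ used in [13,15].

## V. Entanglement wedge cross-section in the Vaidya Gauss-Bonnet black brane

### A. Evolution

**Result 3.** *Let $\alpha_-\le\alpha<1/4$. As $\lambda\to\infty$,*

$$E_W=\begin{cases}o(1),&2v_Et<s,\\[3pt] \gamma\left(t-\dfrac{s}{2v_B}\right)+o(\lambda),&s<2v_Et<2\ell-s,\\[6pt] 0,&2v_Et>\max(s,\,2\ell-s).\end{cases}\tag{27}$$

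*In the middle range $I(A,B)=s_{th}\left[\min(2v_Et,\,2\ell-2v_Et)-s\right]+o(\lambda)$, a regular cross-section exists, and every regular cross-section obeys (27).*

*Proof.* Inserting (25) in (15) gives the stated HMI in the middle range and a disconnected wedge in the last range.

Consider the middle range. By Result 1,

$$z_b\to1,\qquad v_b=t-\frac s{2v_B}+o(\lambda)\to\infty,\qquad z_u\to\infty,\qquad\tau_u=O(1).$$

The cross-section has $J=0$, so (4) reads $2qy=1+fq^2$. Thus $q$ never vanishes, and $y>0$ wherever $f\ge0$. The curve crosses the shell once, at some $z_c>z_b$.

In the vacuum, $y=\sqrt{f_0+\varepsilon^2}$ and $\mu\varepsilon=E_-z^n$. Since $\partial(\mu\varepsilon)/\partial\varepsilon=D>0$, the quantity $|\varepsilon|$ increases with $z$. The condition that the curve reach the outer tip is

$$f_0\tau_u-z_c=\int_{z_c}^{z_u}\frac{\varepsilon\,dz}{\sqrt{f_0+\varepsilon^2}}.\tag{28}$$

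The radius $z_c$ is bounded. For $\alpha<0$ we have $z_c<z_s$, and for $\alpha>0$ regularity requires $4\alpha g(z_c)<1$. For $\alpha=0$, a large $z_c$ would make $\varepsilon<0$ in (28), so that $q>1$ and $y<0$ after refraction. The curve would then need a turning point beyond $z_c$, and turning points lie at $z\le z_m$.

The left side of (28) is therefore $O(1)$. This gives $\varepsilon=O(1/z_u)$ at $z_u/2$, and hence on the whole vacuum part. That part contributes $O(1)$ to $\mathcal A$, and its data at the shell approach those of Section III B. In particular $E>0$, and Appendix A applies. Equation (7) gives

$$\mathcal A=E\,v_b+O(1).\tag{29}$$

It remains to show that $E\to E_m$. Since $v_b\to\infty$, the argument leading to (26) gives $E\ge E_m-o(1)$. Suppose that $E\ge E_m+\delta$ for a fixed $\delta>0$.

- For $\alpha\ge0$, the difference $E^2-U_0$ has a positive lower bound everywhere.
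- For $\alpha<0$, it has a positive lower bound up to a point slightly beyond the last zero of $c$. From that point on, $U_0'$ has a positive lower bound.

In both cases (A3) and (A4) bound $v_b$, which is a contradiction. Hence $E\to E_m$, and (29) gives the middle line of (27).

For existence, note that for each $z_c\in[z_b,z_m]$, equation (28) has a unique small solution $E_-$, continuous in $z_c$. It tends to zero uniformly as $\lambda\to\infty$. Increase $z_c$ from $z_b$ to the first value at which $E=E_m$, which is close to $z_c^*$. By Appendix B, the extent in $v$ between the shell and $z=z_b$ runs continuously from $0$ to $\infty$. It therefore takes the value $v_b$.

Finally, let $2v_Et<s$ and suppose the wedge is connected. Both tips lie in the vacuum with $\tau=O(1)$, and $z_b$, $z_u$ and $z_u-z_b$ are all of order $\lambda$. Since $v$ is monotonic, the cross-section stays in the vacuum. The analogue of (28) has a unique solution, with $\varepsilon=O(1/\lambda)$. Hence $E_W=O(\lambda^{1-n})$. ∎

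### B. Dependence on the coupling

As in [15], we compare theories at fixed $G_N$, cosmological constant and $m$. The last condition fixes the temperature. Since $z_m$ is a stationary point of $U_0$, we may differentiate $E_m$ at fixed $z$:

$$\partial_\alpha\ln L=-\frac1{\sigma(1+\sigma)},\qquad\partial_\alpha\ln E_m=-\frac1{2(g_m^{-1}+2\alpha)}.\tag{30}$$

Both are negative, so $v_E$ and $v_B$ strictly decrease with $\alpha$. The slope $\gamma=L^{2-d}E_m$ obeys

$$\partial_\alpha\ln\gamma=\frac{d-2}{\sigma(1+\sigma)}-\frac1{2(g_m^{-1}+2\alpha)}.\tag{31}$$

Both $\sigma$ and $g_m$ decrease with $\alpha$. The right side is therefore strictly increasing, and $\ln\gamma$ is strictly convex.

For $d=4$, with $\rho=\sqrt{1+32\alpha}$,

$$\gamma=\frac{2^{11/4}(1+\rho)^{1/4}}{3^{3/4}(1+\sigma)(3+\rho)^{3/4}}=\frac{\sqrt2}{3^{3/4}}\left[1+\frac{15}2\alpha^2+O(\alpha^3)\right].\tag{32}$$

The linear term vanishes, so Einstein gravity is the unique minimum of $\gamma$. On $[-1/32,0]$, both $\gamma$ and $t-s/(2v_B)$ decrease with $\alpha$. This proves the following.

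**Result 4.** *Let $d=4$ and $-1/32\le\alpha_1<\alpha_2\le0$. If $(\ell,s,t)$ lies in the middle range of (27) for both couplings, then $E_W(\alpha_1)>E_W(\alpha_2)$ for large $\lambda$. For $0\le\alpha_1<\alpha_2<1/4$ the opposite inequality holds, provided $s/t$ is also small enough.*

The ordering reported in [15] is thus reversed for wide strips at negative coupling.

The same question can be settled in every dimension. At $\alpha=\alpha_-$, the second term of (31) has magnitude $d(3d-4)/[2(d-1)(d-2)]$, which decreases with $d$. It is at least $21/10$ for $d\le6$ and at most $119/60$ for $d\ge7$. Since $1<\sigma^2<4/3$ there, the first term is below $2$ for $d\le6$ and above $2$ for $d\ge7$. Moreover, (31) is positive near $\alpha=1/4$. By convexity, $\gamma$ is monotonic on $[\alpha_-,1/4)$ if and only if $d\ge7$.

### C. The critical separation

Fix the total width $W=2\ell+s$, as in [15]. By (27), the EWCS is of order $\lambda$ below the separation

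$$s_*(t)=\min\left(2v_Et,\ \frac W2-v_Et\right),\tag{33}$$

and it tends to zero above it. On the second branch, $s_*$ is the disentangling transition itself. On the first branch it marks the loss of the extensive part, and the wedge may remain connected beyond it.

Take $\alpha_-\le\alpha_1<\alpha_2<1/4$, and let $v_1>v_2$ be the corresponding entanglement velocities. The two curves (33) cross exactly once at positive time, where $W/2-v_1t=2v_2t$. This time is

$$t_\times=\frac{W}{2v_1+4v_2}.\tag{34}$$

For $t<t_\times$ the larger coupling has the smaller critical separation. For $t_\times<t<W/(2v_2)$ it has the larger one. This is the large-width counterpart of the reversal observed in [15], and it holds for every such pair of couplings in every $d\ge4$.

## VI. Conclusions and Discussions

We have determined the evolution of the EWCS of wide strips after a thin-shell quench at finite GB coupling. The conclusions are as follows.

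- The shell injects a positive energy into every surface that crosses it. This energy drives the cross-section behind the horizon and sets its growth rate.
- For $\alpha\ge\alpha_-$ the evolution is given by (27). Its slope is not monotonic in $\alpha$ for $d=4,5,6$, and for $d=4$ it is smallest in Einstein gravity. At fixed thermal entropy density the slope is instead proportional to $v_E$, which always decreases with $\alpha$.
- The reversal of the critical separation follows from that decrease. Slower entanglement growth delays both the build-up of correlations between the strips and their eventual loss.
- The threshold $\alpha_-$ is sharp for finite strips in a collapse geometry. Below it, the symmetric extremal surface is missing for a long interval of time.

These statements concern the functional (3), a thin shell, and regular surfaces with the symmetries of the strips. We have not excluded symmetry-breaking surfaces, complex surfaces, or surfaces ending on the singularity. Any of these might be relevant in the interval of Result 2. The large-width results also do not describe the narrow strips of [15] quantitatively. Extending the analysis to unequal strips and to shells of finite thickness remains open.

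## Appendix A: uniform bounds on extremal surfaces

An *arc* is the part with $v>0$ of half a strip surface, or of a cross-section in the middle range of (27). In the latter case we set $z_t=\infty$. Every arc has $q>0$ and $E\ge0$, with $E=0$ only in the static case.

Let $\Delta v$ and $\Delta\xi$ be the extents of an arc, $z_{max}$ its largest radius, and $\Lambda$ the $u$-length of its part with $z\ge1/2$. We assume $z_{max}\ge3/4$. By (A1), the remaining shell-crossing arcs have bounded $\Delta v$. The remaining static arcs have bounded width.

**(A1) Shape.** Outside the horizon $y=\varepsilon+fq\ge fq>0$, except at a static tip. An arc that enters the horizon therefore cannot leave it. An arc that stays outside has $\Delta v\le\int_0^{z_{max}}dz/f$.

By (8), $E^2\ge U_J$ along the arc, with equality exactly where $y=0$. After a turning point the arc retraces radii at which $y\neq0$, so there is at most one turning point. For $E>0$ it has $g>0$ and $U_J=E^2>0$, so it lies at $z<z_t$. Since also $z_c\le z_t$, we have $Jz^n\le1$ throughout.

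**(A2) The quantities $z$, $|y|$, $q$, $E$ and $1/\mu$ are bounded by $C$.** For $\alpha<0$ we have $z<z_s$ and $\mu\ge1$. For $\alpha>0$, the condition $D>0$ bounds $z$ and $|y|$, and $\mu>2\sigma/3$.

For $\alpha=0$, a strip surface has $2y=q(1+f)$ after refraction. So either $g(z_c)\le1$, or the arc has a turning point beyond $z_c$. At a turning point $U_J'\ge0$, which requires $z\le z_m$. For cross-sections, $z_c$ was bounded in Section V.

On the vacuum side of the shell, $y$, $q$ and $\Pi$ are bounded. Across the shell $y$ decreases. For $\alpha<0$ it is bounded below because $4\alpha y<\Pi$, and for $\alpha=0$ because $q$ is continuous. Equation (16) then bounds $q$ inside the shell. Equation (18) bounds $E$, since $f_0-f(z_c)\le Cz_c^d$. Equation (8) now bounds $|y|$ on the whole arc.

For $z\le1/2$ we have $q\le y/f$. For $z\ge1/2$ we have $g'\ge1/C$, so (6) gives $\dot\Pi>0$ whenever $q$ is large. Hence $\Pi$ cannot grow beyond a constant as we move from the shell, or from a static tip, toward the boundary. This bounds $q$.

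**(A3) Radial speed.** Since $\mu D$ is bounded, (8) gives $y^2\ge(E^2-U_J)/C$ for $z\ge1/2$. The reverse inequality, with another constant, holds wherever $1+4\alpha f$ is bounded away from zero.

Consequently, a radial interval on which $E^2-U_J$ has a positive lower bound contributes a bounded amount to $\Lambda$. The same is true of an interval ending at $z_{max}$ on which $U_J'\ge\delta>0$. There $E^2-U_J\ge\delta(z_{max}-z)$, and $\int dz/|y|$ converges uniformly.

**(A4) Extents.** We have

$$\Delta v\le C(1+\Lambda),\qquad\Delta\xi\le CJ(1+\Lambda),\qquad\Lambda\le C(1+\Delta v).$$

The first two follow from (A2) and (5), because $y\ge1/C$ for $z\le1/2$. For the third, fix $z_1>1$, with $z_1<z_s$ if $\alpha<0$.

If $z_{max}\le z_1$, then $g'$ is bounded. Integrating the equation for $\Pi$ gives

$$\int\frac{n\mu}z\,du\le C+\int\mu q\left(\frac{n|y|}z+\frac{g'q}2\right)du\le C(1+\Delta v).$$

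If $z_{max}>z_1$, then $z_t>z_1$, and so $E^2\ge U_J\big((1+z_1)/2\big)\ge1/C$. Hence $y-fq\ge1/C$ for $z\ge1/2$. Integrating this inequality gives the bound.

**(A5) Area.** Near the boundary, (8) and (5) give $\Pi=P+O(z^n)$. The function $\Pi$ is bounded, and $z$ has at most two monotonic stretches. With cutoff $\epsilon$, the last term of (7) is therefore $P\epsilon^{1-n}/(n-1)+O(1)$ for half a strip surface, including its vacuum part. Since $E=0$ in the vacuum, (24) follows.

## Appendix B: existence of the surfaces and the near-horizon limit

In (B1) and (B2) we assume $\alpha_-\le\alpha<1/4$.

**(B1) The family with $J=E_-=0$.** Along (19), $y$ decreases from $\sqrt{f_0}$ and vanishes at $g_0=P^{-2}$.

For $\alpha>0$ we must check that $D$ does not vanish first. By (17),

$$\frac{d(D^2)}{df}=8\alpha D-12\alpha\mu qy.$$

Near a zero of $D$ with $y>0$, the quantity $D^2$ would increase as $f$ decreases. Such a zero cannot be reached. At $y=0$ we have $D=1-4\alpha f_0/(1+2\alpha f_0)^2\ge1/2$.

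At $y=0$ we also have $k=g_0$, so $N\ge0$ reads $h\ge2\chi g_0$. This gives $c(g_0)\ge g_0/n>0$. For $\alpha\ge0$ it follows that $g_0<g_m$. The same holds for $\alpha<0$, because then $g_0<36/25$, while the second zero of $c$ is at least $2d/(d-2)$.

At this radius $E^2=U_0<E_m^2$. Beyond it, $y<0$ and $E^2>U_0(z_c)$. By (21), $E$ therefore reaches $E_m$ at a unique $z_c^*<z_m$, provided $D$ remains positive.

For $\alpha>0$, equation (8) with $J=0$ shows that $D=0$ requires

$$E^2=F(z)\equiv\frac{2\chi^3}{27\alpha z^{2n}},\qquad\chi^2=1-4\alpha+4\alpha z^d.$$

The function $F$ is decreasing, because $3d/2\le2n$. The numerator of $c$ is negative at $g=1/(4\alpha)$, so $4\alpha g_m<1$. The arithmetic-geometric mean inequality then gives $2(1+2\alpha g_m)^3>27\alpha g_m$, which says $F(z_m)>E_m^2$. So $D$ cannot vanish for $z\le z_m$ and $E\le E_m$, either in the shell or on the arc.

For $z_c<z_c^*$, follow the arc from the shell toward the boundary. If $y\ge0$ at the shell, $z$ decreases to zero. If $y<0$, it first increases to the root of $U_0=E^2$ below $z_m$ and then decreases to zero. As $z_c\uparrow z_c^*$, this root tends to $z_m$, where $U_0'=0$. By (A3) and (A4), $\Lambda$ and $\Delta v$ diverge.

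**(B2) Small momentum.** The refraction data depend smoothly on $J$ and $E_-$, so the strict inequalities in (B1) persist when these are small. For a strip with small $J$, there is thus a continuous $z_c^*(J)<z_*(J)$ at which $E=E_c(J)$. The boundary time is continuous in $(J,z_c)$. It is bounded at $z_c=1/2$ and diverges as $z_c\uparrow z_c^*(J)$.

Restrict to $\sqrt\lambda\le z_t\le\lambda^2$. The level set on which the boundary time equals $t$ is compact, and it separates the edge $z_c=1/2$ from the edge $z_c=z_c^*(J)$. It therefore contains a connected set joining $z_t=\sqrt\lambda$ to $z_t=\lambda^2$.

On this set $W/2L=\omega z_t+O(1)$ by (A4), so the prescribed width is attained. The resulting surface has $J\to0$ and $E<E_c(J)\le E_m$.

**(B3) The limit $J\to1$.** Static surfaces exist for all $z_t\in(0,1)$, since (8) then has a regular solution with $0\le y^2\le f$. Their width is continuous in $z_t$ and tends to zero as $z_t\to0$. It diverges as $z_t\to1$, because $y^2\le C(1-z)(z_t-z)$ near the horizon. Every width is therefore attained.

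Now take any sequence of arcs, static or not, with $z_t\to1$ and $\Lambda\to\infty$. Then $E\to0$, since otherwise $y=\varepsilon+fq$ would be bounded below along a subsequence and $\Lambda$ would be bounded.

For fixed small $\delta$, the part with $1/2\le z<1-\delta$ has bounded $u$-length by (A3). On the remaining part, equations (8), (5) and (6) give

$$y=O(\sqrt\delta),\qquad\eta=1+O(\delta),\qquad q=\Pi+O(\sqrt\delta),\qquad\dot\Pi=\frac d2\,\Pi^2-n+O(\sqrt\delta).$$

The initial value of $\Pi$ is bounded and is at least $-O(\sqrt\delta)$. As $u$ decreases, $\Pi$ relaxes to $\sqrt{2n/d}+O(\sqrt\delta)$ within a $u$-interval whose length depends only on $\delta$. Letting $\Lambda\to\infty$ and then $\delta\to0$, we obtain

$$\frac{L\,\Delta\xi}{\Delta v}\to v_B.$$

Any vacuum part has bounded width when $z_t\to1$. Hence $\Delta v=W/(2v_B)+o(\lambda)$, as used in Section IV.
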